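\documentclass[pra,twocolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dcx}{\delta_{\mathit{CX}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Sweeping through Universalities with a Magic-Angle Polariton Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polariton condensate in the optical parametric oscillator (OPO) regime has been predicted to pass between the Kardar-Parisi-Zhang (KPZ) and Edwards-Wilkinson (EW) universality classes as its pump is varied. That prediction rests on a numerical evaluation of a three-mode truncation. We derive such a transition analytically from the untruncated exciton-photon equations, for resonant pumping at the magic angle in the limit of a good cavity with mainly photonic losses. For every exciton-photon detuning above $-0.8$ Rabi splittings, we construct the OPO state just above its lower threshold, prove that it is linearly stable at all wave vectors, and obtain its anisotropic KPZ equation in closed form. The anisotropy parameter $\Gamma$, whose sign selects the universality class, is a ratio of two linear functions of the pump power. At zero detuning, the power alone can carry $\Gamma$ across any closed interval in $(-\infty,0.92)$, while the longitudinal non-linearity remains of order one. The mechanism is the walk-off between signal and idler, which the earlier mapping omits.
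\end{abstract}

\maketitle

\section{Introduction}

Universality classes are labelled by a few robust features of a system, and it is rare that a continuous experimental knob changes one into another. Driven open condensates in two dimensions are a candidate exception~\cite{review}. Their phase obeys the anisotropic Kardar-Parisi-Zhang (aKPZ) equation~\cite{KPZ,Altman}, whose long-distance behaviour depends on the sign of an anisotropy parameter $\Gamma$~\cite{Wolf,ChenToner}. In the absence of vortices, coherence decays as a stretched exponential for $\Gamma>0$. For $\Gamma<0$ it decays algebraically, as in the Edwards-Wilkinson (EW) class.

Zamora \emph{et al.}~\cite{Zamora} proposed that the pump power can change this sign in a polariton optical parametric oscillator (OPO). They kept three modes and evaluated the aKPZ coefficients numerically. Their main crossing lies near the upper threshold, in a narrow range of detunings, and the values of $|\Gamma|$ quoted for it are of order $10^{-2}$. They found another near the lower threshold at a large pump momentum. Their crossings at strong coupling lie where the three-mode state is unstable.

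Later multimode simulations found KPZ correlations on the $\Gamma>0$ side, with coefficients computed by the same method~\cite{Ferrier}. A crossover between EW and KPZ scaling has recently been measured under non-resonant pumping~\cite{Fontaine}, but there it is a finite-size effect and the fixed point does not change. To our knowledge, a pump-driven change of fixed point has not been established for a stable state of the full OPO equations.

In this work we establish one, for the textbook configuration of a resonant pump at the magic angle~\cite{Savvidis}. The treatment is asymptotically exact for a small cavity linewidth. It retains both polariton branches and all satellite modes, and it includes a proof of linear stability at every wave vector. The transition occurs at all detunings above an explicit bound, and $\Gamma$ is of order one on both sides of it.

Several ingredients are known. The diffusive Goldstone mode of the OPO was identified in Ref.~\cite{Wouters}, and the three-mode state was analysed in Ref.~\cite{Whittaker}. Walk-off enters the amplitude equations of crystal OPOs~\cite{Ward}. The anisotropic complex Ginzburg-Landau equation can have phase non-linearities of opposite sign~\cite{Faller}. What we add is that a polariton OPO combines these effects into an explicit, pump-controlled law for $\Gamma$, along a branch that is provably stable.

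\section{System and long-wavelength description}

\subsection{Exciton-photon model at the magic angle}

We use the units of Ref.~\cite{Zamora}, in which the energy unit is half the Rabi splitting. The photon field $\chi$ and the exciton field $\phi$ obey
\begin{equation}
\begin{split}
i\partial_t\chi&=(\dcx-\nabla^2-i\gamma)\chi+\phi+Fe^{i(k_px-\omega_pt)}+\xi_C,\\
i\partial_t\phi&=(|\phi|^2-i\nu\gamma^2)\phi+\chi+\xi_X .
\end{split}
\label{model}
\end{equation}
The fields are scaled so that the interaction constant $g_X$ appears only in the white noises. Each noise has strength $2g_X$ times the corresponding decay rate. The photon decay rate $\gamma$ is our small parameter. The exciton decay rate is $\nu\gamma^2$ with $\nu>0$ fixed, so the losses are mainly photonic.

A lower polariton of energy $-u$ has wave number $k$ and photon fraction $C$ given by
\begin{equation}
k^2=1/u-u-\dcx,\qquad C=u^2/(1+u^2).
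\label{disp}
\end{equation}
Its group velocity is $2kC$. At the magic angle, the signal, pump and idler lie on this branch at $0$, $k_p$ and $2k_p$, with $2u_p=u_s+u_i$. We pump on resonance, $\omega_p=-u_p$. With $r=u_i/u_s$, Eq.~\eqref{disp} gives
\begin{equation}
u_s^2=\frac{1-3r}{r(1+r)},\qquad \dcx=\frac1{u_s}-u_s .
\label{magic}
\end{equation}
The detuning increases with $r$. We assume $\dcx\ge-1.6$, which implies $1/8<r<1/3$.

\subsection{Phase equation and its scaling regimes}

Without noise, an OPO state is a travelling wave
\begin{equation}
\phi=\sum_{m\in\mathbb Z}\phi_me^{i(k_mx-\omega_mt)},
\label{wave}
\end{equation}
with $k_m=k_p+mq$ and $\omega_m=\omega_p+m\Omega$. The signal, pump and idler are $m=-1,0,1$. All other harmonics are satellites. The replacement $\phi_m\to\phi_me^{-im\theta}$ maps solutions to solutions. In a co-moving frame, slow variations of $\theta$ obey
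\begin{equation}
\partial_t\theta=\sum_{j=x,y}\Big[D_j\partial_j^2\theta+\frac{\lambda_j}{2}(\partial_j\theta)^2\Big]+\eta,
\label{akpz}
\end{equation}
where $\eta$ is white noise of strength $2\Delta$.

We use the standard definitions of phase reduction~\cite{Kuramoto,Doelman}. The Goldstone mode decays at the rate $D_xk_x^2+D_yk_y^2$. The $\lambda_j$ are the second derivatives of $-\omega_s$ with respect to the signal wave vector at fixed pump. The noise $\eta$ is the projection of the microscopic noise on the Goldstone mode. The dimensionless couplings are
\begin{equation}
\Gamma=\frac{\lambda_yD_x}{\lambda_xD_y},\quad
\kappa=\frac{\Delta}{\sqrt{D_xD_y}},\quad
g=\frac{\lambda_x^2}{D_x^2}\,\kappa .
\end{equation}
We take from Refs.~\cite{Wolf,ChenToner} the renormalisation group (RG) classification of Eq.~\eqref{akpz}. The weakly anisotropic regime $\Gamma>0$ flows to the KPZ fixed point. The strongly anisotropic regime $\Gamma<0$ flows to the EW fixed point at $\Gamma=-1$.

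\section{Scaling regimes of the magic-angle OPO}

\subsection{Coefficients and stability}

The following constants depend only on the detuning:
\begin{gather}
w=u_su_i,\qquad a=\frac{r}{1+r^2},\qquad b=\frac{1-r^2}{1+r^2},\nonumber\\
Z=\frac1{C_s}+\frac1{C_i},\quad v=4k_pC_i,\quad \tau_*=\frac{C_s(u_s-u_i)}{w},\nonumber\\
R=\frac{4w(w+au_p^2)}{3w^2+u_p^4},\qquad \vartheta=\frac{w}{w+au_p^2},\nonumber\\
c=\frac{b}{2a}\Big(2-\frac1R\Big),\label{constants}\\
\ell=\frac{(1-C_s)(3+b)+(1-C_i)(3-b)}{2(C_s+C_i)},\nonumber\\
\ell_\lambda=\ell+\frac{b\vartheta}{2cw},\qquad
\ell_D=\ell+\frac{1-6a^2-b^2\vartheta}{2aw}.\nonumber
\end{gather}
Here $v$ is the walk-off velocity between idler and signal. The constant $R$ measures pump depletion, and $c$ is the ratio of the non-linear frequency shift to the gain saturation. Appendix~\ref{app:ineq} shows that $0<c<\sqrt8$ and $\ell_\lambda,\ell_D>0$.

Let $F_{\rm th}$ be the lower OPO threshold and $k_{\rm th}=O(\gamma)$ the signal wave number that becomes unstable there. We describe the pump power by $f$ and the signal wave number by $\tau$:
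\begin{equation}
\begin{split}
F^2&=F_{\rm th}^2(1+\gamma f),\\
k_s&=k_{\rm th}-\gamma^2(C_s+C_i)(\tau-\tau_*)/v .
\end{split}
\label{controls}
\end{equation}
The pump power and the exciton loss enter the result through
\begin{equation}
\sigma=\frac{(w^2+u_p^4)\,f}{4(w+au_p^2)},\qquad
\mu=\frac\nu2\Big(\frac1{u_i^2}-\frac1{u_s^2}\Big)>0 .
\label{sigma}
\end{equation}

\medskip
\noindent\textbf{Main result.} \emph{Fix $\dcx\ge-1.6$ and $\nu>0$. Fix a compact set of values $(\tau,f)$ on which $f>0$ and $\tau+c\mu+\ell_D\sigma>0$. For all sufficiently small $\gamma$, the following statements hold on this set.}

\emph{(i) Without noise, Eqs.~\eqref{model} have a solution of the form~\eqref{wave} with the parameters~\eqref{controls}. It depends smoothly on $\tau$ and $f$.}

\emph{(ii) Every Bogoliubov mode of this solution decays, at every wave vector in the plane, except for the uniform shift of $\theta$.}

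\emph{(iii) To leading order in $\gamma$, uniformly on the set,}
\begin{align}
D_x&=\frac{v^2}{\gamma Z(C_s+C_i)^2},\qquad \lambda_x=2cD_x,\label{xcoef}\\
D_y&=\frac{2\gamma}{Z}\,(\tau+c\mu+\ell_D\sigma),\label{Dy}\\
\lambda_y&=\frac{4c\gamma}{Z}\,(\tau-\mu/c+\ell_\lambda\sigma),\label{ly}\\
\Delta&=\frac{g_X(1+c^2)}{\gamma\,aw\,\sigma Z^2}.\label{noise}
\end{align}
\emph{In particular, $g\to4c^2\kappa$ and}
\begin{equation}
\Gamma\;\to\;\frac{\tau-\mu/c+\ell_\lambda\sigma}{\tau+c\mu+\ell_D\sigma}.
\label{Gamma}
\end{equation}
\medskip

Appendix~\ref{app:map} constructs the state and derives the coefficients other than $D_x$. Appendix~\ref{app:stab} proves stability and yields $D_x$.

\subsection{Infinite system: from strong to weak anisotropy}

The two directions behave differently for a simple reason. A phase gradient along $x$ detunes the signal-idler pair at first order, because their velocities differ. This lowers the gain and produces a large diffusion constant, with $\lambda_x/D_x=2c$.

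Along $y$ there is no walk-off. The terms in $\mu$ describe diffraction of the pair, and on their own they would give $\lambda_y/D_y=-2/c$. When they dominate, the state is strongly anisotropic with $\Gamma=-1/c^2$. As the power grows, the blueshift of the signal and idler detunes the pair. This adds the terms in $\sigma$, which give $\lambda_y$ the same sign as $\lambda_x$.

The competition is decided close to threshold because of a cancellation. Photon loss and transverse kinetic energy are both proportional to the photon fraction. The loss-weighted diffractions of signal and idler therefore cancel, up to the small exciton loss. A relative power increase of order $\gamma$ overcomes what remains.

The coefficients of Ref.~\cite{Zamora} are linear combinations of band curvatures, since derivatives of the gapped modes are dropped there. They contain no term in $v$. This matters little when the signal and idler velocities nearly match, but here the omitted terms are the leading ones in Eq.~\eqref{xcoef}.

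Equation~\eqref{Gamma} gives two ways to change the universality class by the power alone.

\emph{Signal selected at threshold.} For $\tau=\tau_*$ the stability condition holds for every $f>0$. If $\mu>c\tau_*$, the OPO appears with $\Gamma<0$. It crosses to $\Gamma>0$ at
\begin{equation}
\sigma_c=(\mu/c-\tau_*)/\ell_\lambda ,
\end{equation}
and approaches $\Gamma_\infty=\ell_\lambda/\ell_D>0$ at large $f$. At zero detuning we have $k_p=1$, $r=\sqrt5-2$ and $c\simeq1.94$, and Eq.~\eqref{Gamma} becomes
\begin{equation}
\Gamma\simeq\frac{1-2.70\,\nu+0.415\,f}{1+10.1\,\nu+0.449\,f}.
\end{equation}
The transition occurs whenever $\nu>0.37$, and $\Gamma_\infty\simeq0.925$.

\emph{Signal fixed by seeding.} For any $\nu>0$ we may choose $\tau=-c\mu$, which shifts $k_s$ by $O(\gamma^2)$. The stability condition again holds for every $f>0$, and
\begin{equation}
\Gamma=\Gamma_\infty-\frac{\mu\,(c+1/c)}{\ell_D\,\sigma}.
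\end{equation}
Hence, for small enough $\gamma$, one stable branch with fixed $k_s$ sweeps any prescribed closed interval in $(-\infty,\Gamma_\infty)$. At zero detuning $\Gamma\simeq0.925-28.6\,\nu/f$. The sweep passes through the EW value $\Gamma=-1$ at $f\simeq15\nu$ and changes class at $f\simeq31\nu$.

\subsection{Finite system: strength of the non-linearity}

The ratio $g/\kappa=4c^2$ is independent of the linewidth, and it is about $15$ at zero detuning. A large coupling $g$ is therefore compatible with a small noise level $\kappa$.

As an illustration, take zero detuning, $\nu=1$ and $\tau=\tau_*$. At the transition, Eqs.~\eqref{xcoef}--\eqref{noise} give $\kappa\simeq2.7g_X/\gamma$. With $g_X=1.2\times10^{-3}$~\cite{Ferrier} and $\gamma=0.01$, the transition lies $4\%$ above threshold, with $\kappa\simeq0.3$ and $g\simeq5$. These values are only indicative, since we have not bounded the prefactors of the corrections in $\gamma$.

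The size of $\Gamma$ matters as well as its sign. The one-loop flow~\cite{Wolf,ChenToner} is
\begin{equation}
\frac{dg}{dl}=\frac{g^2(\Gamma^2+4\Gamma-1)}{32\pi},\qquad
\frac{d\Gamma}{dl}=\frac{g\Gamma(1-\Gamma^2)}{32\pi}.
\end{equation}
It implies $d(g\Gamma)/dl=(g\Gamma)^2/8\pi$. For small $g$, the KPZ length and the algebraic exponent~\cite{ChenToner} are therefore
\begin{equation}
\begin{aligned}
\ln(L_{\rm KPZ}/\xi)&=\frac{8\pi}{g\Gamma} &&(\Gamma>0),\\
\alpha&=\frac{\kappa\,(1-\Gamma)^2}{16\pi|\Gamma|} &&(\Gamma<0),
\end{aligned}
\end{equation}
where $\xi$ is the cutoff length of Eq.~\eqref{akpz}. Both quantities diverge as $\Gamma\to0$. A sweep with $|\Gamma|\sim10^{-2}$ multiplies $\ln(L_{\rm KPZ}/\xi)$ by about $100$ and $\alpha$ by about $25$, relative to $\Gamma=\pm1$. The sweeps found here avoid these factors.

\section{Conclusions}

We have shown that the pump power moves a stable solution of the full exciton-photon equations between the two regimes of the aKPZ equation. The transition needs no special detuning, covers a range of $\Gamma$ of order one, and is described in closed form by Eq.~\eqref{Gamma}.

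The result has three limitations. First, it is asymptotic in the cavity linewidth and assumes mainly photonic losses, so it does not cover the equal decay rates used in Ref.~\cite{Zamora}. Second, the stability we prove is linear, and the link between the sign of $\Gamma$ and the decay of coherence is the established RG one. Third, we have not treated vortices, which are expected to behave differently in the two regimes~\cite{Wachtel,SiebererAltman}. The branch constructed here would allow that difference to be studied in one sample by varying only the power.

\appendix

\section{Steady state and mapping to the aKPZ equation}
\label{app:map}

\subsection{Existence}

Eliminating the photon field from Eqs.~\eqref{model} gives
\begin{gather}
\K_m\phi_m+(|\phi|^2\phi)_m=\delta_{m0}F/d_0,\label{harm}\\
\K(k,\omega)=-\omega-i\nu\gamma^2-1/d,\nonumber
\end{gather}
where $d=\dcx+k^2-\omega-i\gamma$ and the index $m$ means evaluation at $(k_m,\omega_m)$. We write $L=-\im\K$. Near the lower branch, to leading order,
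\begin{equation}
d=\frac1u,\quad L=\gamma u^2,\quad \partial_\omega\K=-\frac{u^2}{C},\quad \partial_{k^2}\K=u^2 .
\label{onshell}
\end{equation}

No satellite is resonant. At $\gamma=0$ we have $k_m=(m+1)k_p$ and $\omega_m=-u_s+(m+1)\Omega$, with $\Omega=(u_s-u_i)/2$. For $m\le-2$ this frequency lies below the lower branch. For $m\ge2$ it is at least $u_s(1-3r)/2>0$, so it lies above that branch. It also lies below $\dcx+k_m^2$, and hence below the upper branch, because $\dcx>-u_s$ and $k_p^2=\Omega(1+1/u_su_p)>\Omega$. Since $|\K_m|$ grows with $|m|$, it is bounded away from zero for $|m|\ge2$.

The contraction principle in the space of summable sequences now gives the satellites as smooth functions of $\phi_s,\phi_p,\phi_i$. Let $n_j=|\phi_j|^2$ and $S=n_s+n_i$. We will have $n_p=O(\gamma)$ and $S=O(\gamma^2)$. Then $\phi_{\pm2}=O(\gamma^{5/2})$, and the other satellites sum to $O(\gamma^3)$. They correct the signal and idler kernels by $O(\gamma S)=O(\gamma^3)$ and the pump kernel by $O(S^2)$. These corrections are beyond the order needed below, and we do not display them.

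Define the dressed kernels
\begin{equation}
\begin{split}
\tilde\K_s&=\K_s+n_s+2n_i+2n_p,\\
\tilde\K_i&=\K_i+n_i+2n_s+2n_p .
\end{split}
\end{equation}
The signal equation is $\tilde\K_s\phi_s+\phi_p^2\phi_i^*=0$, and the idler equation follows by exchanging $s$ and $i$. Thus $\tilde\K_s\tilde\K_i^*=n_p^2$ and $\tilde\K_sn_s=\tilde\K_in_i$. Equivalently, for a real mismatch $T$,
\begin{gather}
\tilde\K_s=L_s(T-i),\qquad \tilde\K_i=L_i(T-i),\label{T}\\
n_p^2=L_sL_i(1+T^2),\qquad L_sn_s=L_in_i\equiv J.\label{gain}
\end{gather}
With $E=\re\K_p+n_p=n_p+O(\gamma^2)$, the pump equation becomes
\begin{equation}
\frac{F^2}{|d_0|^2}=n_p\Big[\Big(E+2S-\frac{2JT}{n_p}\Big)^2+\Big(L_p+\frac{2J}{n_p}\Big)^2\Big].
\label{pump}
\end{equation}
Eliminating $\omega_s$ from the real parts of Eqs.~\eqref{T} gives
\begin{multline}
\gamma(C_s+C_i)T=-vk_s+(1-C_s)(n_s+2n_i+2n_p)\\
+(1-C_i)(n_i+2n_s+2n_p)+O(\gamma^2),
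\label{mismatch}
\end{multline}
where the remainder varies by only $O(\gamma^3)$ over the range considered.

After rescaling, these equations are smooth at $\gamma=0$ in the unknowns $n_p/\gamma$, $S/\gamma$, $T$ and $(\omega_s+u_s)/\gamma$. The parameters are $k_s/\gamma$ and $F^2/\gamma^3$. At $S=T=0$ the Jacobian is triangular and invertible. Indeed, Eq.~\eqref{gain} fixes $n_p$, Eq.~\eqref{pump} fixes $S$, Eq.~\eqref{mismatch} fixes $T$, and Eq.~\eqref{T} fixes $\omega_s$. The implicit function theorem proves statement (i). To leading order,
\begin{equation}
n_p=\gamma w,\quad n_{s,i}=\tfrac12(1\mp b)S,\quad J=an_pS .
\label{lead}
\end{equation}

To locate the threshold, shift the signal wave vector slightly, with transverse component $k_y$, and keep the pair neutrally stable. Equations~\eqref{onshell} and~\eqref{T} give
\begin{equation*}
\delta\omega_s=C_s(k_y^2-\gamma\,\delta T),\qquad
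\delta d_{s,i}=\gamma\,\delta T\pm\delta\omega_s/u_{s,i}^2 .
\end{equation*}
Since $\delta\ln L_j=-2u_j\delta d_j$, we find to leading order
\begin{multline}
\ln[L_sL_i(1+T^2)]=\text{const}\\
+[T-\gamma(2u_p+\tau_*)]^2+2\tau_*k_y^2 .
\label{neutral}
\end{multline}
The neutral pump density is thus smallest at $k_y=0$ and $T=\gamma(2u_p+\tau_*)$. Section~\ref{app:far} shows that this minimum is global. For $T=O(\gamma)$, the density $n_p$ is clamped up to $O(\gamma^3)$. Equations~\eqref{controls}, \eqref{pump} and~\eqref{mismatch} then yield
\begin{equation}
S=\gamma^2\sigma+O(\gamma^3),\quad T=\gamma(2u_p+\tau+\ell\sigma)+O(\gamma^2).
\label{ST}
\end{equation}

\subsection{Transverse coefficients}

If $\theta$ depends on $y$, then $-\partial_y^2$ adds $m^2(\partial_y\theta)^2+im\partial_y^2\theta$ to the photon energy of harmonic $m$. The signal is shifted by
\begin{equation}
\epsilon=(\partial_y\theta)^2-i\partial_y^2\theta,
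\end{equation}
the idler by $\epsilon^*$, and the pump not at all. There is no term linear in $\partial_y$. Both $D_y$ and $\lambda_y$ therefore follow from $\partial_t\theta=-\delta\omega_s$, where $\delta\omega_s$ is the first-order response of the steady state to $\epsilon$ at fixed $F$. The variations of $\omega_s$ and of the densities will be $O(\gamma\epsilon)$. Every term dropped below is smaller by a factor $\gamma$ than those kept.

We have
\begin{align*}
\delta\tilde\K_s&=\epsilon/d_s^2-u_s^2\delta\omega_s/C_s+\delta(n_s+2n_i+2n_p),\\
\delta\tilde\K_i&=\epsilon^*/d_i^2+u_i^2\delta\omega_s/C_i+\delta(n_i+2n_s+2n_p).
\end{align*}
Insert these in the logarithmic variation of $\tilde\K_s\tilde\K_i^*=n_p^2$. Use $1/\tilde\K_j=i/[L_j(1+iT)]$ and
\begin{equation*}
\frac1{d_j^2L_j}=\frac1\gamma+2iu_j-\frac{\nu}{u_j^2}+O(\gamma).
\end{equation*}
The terms of order $\epsilon/\gamma$ cancel between signal and idler. They leave $2\epsilon\Xi$, where $\Xi=\tau+\ell\sigma+i\mu$. The real and imaginary parts of the variation are
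\begin{align}
\delta n_p/n_p&=\re(\epsilon\Xi),\label{dnp}\\
(Z/\gamma)\,\delta\omega_s&=2\im(\epsilon\Xi)+\mathcal N,\label{domega}
\end{align}
with
\begin{equation*}
\mathcal N=\frac{\delta(n_s+2n_i+2n_p)}{L_s}-\frac{\delta(n_i+2n_s+2n_p)}{L_i}.
\end{equation*}

Equations~\eqref{T} and~\eqref{gain} give $\delta T=\re\epsilon/\gamma$ and $\delta n_{s,i}/n_{s,i}=\delta J/J\pm\im\epsilon/\gamma$. Using $n_sn_i=a^2S^2$ and $4a^2+b^2=1$, we obtain
\begin{equation*}
an_p\,\mathcal N=-b\Big(2\delta n_p+S\frac{\delta J}J\Big)+(1-6a^2)\frac S\gamma\im\epsilon .
\end{equation*}
The variation of Eq.~\eqref{pump} is
\begin{equation}
S\frac{\delta J}{J}=-\frac{\delta n_p}{R}+\frac{\vartheta S}{\gamma}(b\im\epsilon+a\re\epsilon).
\label{dJ}
\end{equation}
Combining these relations,
\begin{multline}
(Z/\gamma)\,\delta\omega_s=2\im(\epsilon\Xi)-2c\re(\epsilon\Xi)\\
+\frac{\sigma}{aw}\big[(1-6a^2-b^2\vartheta)\im\epsilon-ab\vartheta\re\epsilon\big].
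\end{multline}
The coefficients of $\im\epsilon$ and $\re\epsilon$ give Eqs.~\eqref{Dy} and~\eqref{ly}.

\subsection{Longitudinal non-linearity and noise}

A shift $k_x$ of the signal wave number changes $T$ by
\begin{equation}
X=-vk_x/[\gamma(C_s+C_i)] .
\label{X}
\end{equation}
At second order in $X$, Eq.~\eqref{gain} gives $\delta n_p/n_p=X^2/2$, and Eq.~\eqref{pump} gives $\delta S=-\delta n_p/R$. Hence $(Z/\gamma)\delta\omega_s=\mathcal N=-cX^2$. Band curvature contributes only at relative order $\gamma$. This is the value of $\lambda_x$ in Eq.~\eqref{xcoef}.

For the noise, let $(\delta\phi_s,\delta\phi_i^*)=\zeta\,(\phi_s,\phi_i^*)$, so that $\theta=\im\zeta$. The adjoint vector is $(\phi_s^*,-\phi_i)$. Projection on it gives $\partial_t\zeta$ the prefactor $JZ/\gamma$. The photon noise enters Eq.~\eqref{harm} as $u_j\xi_C$, so its projection has strength $4g_XJ$. Pump and exciton noise are smaller by a factor $\gamma$. The amplitude $\re\zeta$ relaxes and passes its noise to $\theta$ with the factor $-c$; see Eq.~\eqref{U} below. Thus $2\Delta=2g_X\gamma^2(1+c^2)/(JZ^2)$, which is Eq.~\eqref{noise}.

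\section{Linear stability at all wave vectors}
\label{app:stab}

We write a perturbation as
\begin{equation*}
\delta\phi=\sum_me^{i(k_mx-\omega_mt)}\big(A_me^{i\mathbf k\cdot\mathbf r+zt}+B_m^*e^{-i\mathbf k\cdot\mathbf r+z^*t}\big).
\end{equation*}
In the frame of the wave, the Bogoliubov operator at fixed $\mathbf k$ has compact resolvent, so it suffices to study eigenvalues $z$. For $\re z\ge0$ the photon can be eliminated. Let $\rho_l$ and $W_l$ be the harmonics of $|\phi|^2$ and $\phi^2$. Then
\begin{equation}
\begin{split}
\alpha_mA_m+W_0B_{-m}&=-\sum_{l\ne0}(2\rho_lA_{m-l}+W_lB_{l-m}),\\
\beta_m^*B_{-m}+W_0^*A_m&=-\sum_{l\ne0}(2\rho_l^*B_{-m-l}+W_l^*A_{l+m}),
\end{split}
\label{bog}
\end{equation}
where
\begin{align*}
\alpha_m&=\K(\mathbf k_m+\mathbf k,\omega_m+iz)+2\rho_0,\\
\beta_m&=\K(\mathbf k_{-m}-\mathbf k,\omega_{-m}+iz^*)+2\rho_0 .
\end{align*}
We call $(A_m,B_{-m})$ block $m$. We have $|W_0|=\gamma w+O(\gamma^2)$. The harmonics with $|l|=1$ are $O(\gamma^{3/2})$, those with $|l|=2$ are $O(\gamma^2)$, and the rest sum to $O(\gamma^{7/2})$. Also
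\begin{equation}
-\im\alpha_m=\re z+\nu\gamma^2+(\re z+\gamma)/|d|^2,
\label{passive}
\end{equation}
and likewise for $\beta_m$. The problem is invariant under $(k_x,z)\to(k_x+q,z-i\Omega)$ with a relabelling of $m$. It is also invariant under $(\mathbf k,z,A,B)\to(-\mathbf k,z^*,B^*,A^*)$.

Suppose that statement (ii) fails along a sequence $\gamma\to0$. We pass to subsequences freely and derive a contradiction.

\subsection{Modes far from the condensate}
\label{app:far}

By symmetry we may take the largest component to be $A_m=1$. Let its wave vector and frequency be $(\mathbf K,\omega)$. Equation~\eqref{bog} gives $\alpha_m=O(\gamma)$. Hence $\re z=O(\gamma)$ and $1/d=-\omega+O(\gamma)$.

\emph{Case $\omega\to0$.} Then $|\mathbf K|\to\infty$, so this is a weakly damped exciton. The other components of the blocks $m,m\pm1,m\pm2$ also have large wave vectors. Their frequencies tend to $l\Omega\ne0$ or to $2\omega_p+l\Omega\le-2u_i$, with $|l|\le2$. Their kernels are therefore bounded away from zero. It follows that the four neighbouring blocks are $O(\gamma^{3/2})$ and that $B_{-m}=-W_0^*/\beta_m^*+O(\gamma^3)$. Thus
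\begin{equation*}
\alpha_m-|W_0|^2/\beta_m^*=O(\gamma^3).
\end{equation*}
Since $\im\beta_m=O(\gamma)$, this gives $\im\alpha_m=O(\gamma^3)$, in contradiction with Eq.~\eqref{passive}.

\emph{Case $\omega\not\to0$.} Now $|\im\alpha_m|\ge\gamma|\omega|^2(1+o(1))$. Cramer's rule gives
\begin{equation*}
\alpha_m\beta_m^*-|W_0|^2=O\big(\gamma^{3/2}(|\beta_m|+\gamma)\big).
\end{equation*}
This forces $\beta_m=O(\gamma)$ and $|\alpha_m\beta_m|=\gamma^2w^2(1+o(1))$. Both members of the block thus approach polariton states, with total momentum $2\mathbf k_p$ and total energy $-2u_p$. A pair containing an upper polariton has energy at least $\dcx>-2u_p$. So both are lower polaritons, with energies $-u_1$ and $-u_2$. Equation~\eqref{passive} then requires $p\equiv u_1u_2\le w$.

The triangle inequality for their wave numbers reads
\begin{equation*}
(k_1^2-k_2^2)^2-8k_p^2(k_1^2+k_2^2)+16k_p^4\le0 .
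\end{equation*}
It describes the familiar figure-of-eight curve~\cite{Ciuti}. By Eq.~\eqref{disp} it factorises as
\begin{equation}
(u_p^2-p)\Big[\frac{(1+p)^2}{p}-\frac{4k_p^2}{u_p}\Big]\le0 .
\end{equation}
The signal-idler pair is collinear, so the bracket vanishes at $p=w$. Moreover $w<u_p^2$ and $w=(1-3r)/(1+r)<1$. The bracket decreases on $(0,1)$, so $p\ge w$, with equality only for the signal-idler pair.

Using the two symmetries, we may therefore assume $m=-1$, $\mathbf k\to0$ and $z\to0$. Equality in the bounds above also gives
\begin{equation}
\re z,\ \re\alpha_{-1},\ \re\beta_{-1}=o(\gamma).
\label{onres}
\end{equation}
The same argument with $S=0$ shows that no other pair has a lower threshold.

\subsection{Modes on the phase-matching curve}

For $\mathbf k,z\to0$ the satellites are non-resonant, and eliminating them changes the remaining matrix by $O(\gamma^3)$. The pump block has an inverse of order $1/\gamma$, because $u_p^2>w$. Eliminating it produces terms of order $\gamma^2$.

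Let $z_0(\mathbf k)$ be the slow root of $\tilde\K_s\tilde\K_i^*=n_p^2$, with the wave vectors shifted by $\pm\mathbf k$ and the densities frozen. A growth rate $\re z_0$ increases $\ln(L_sL_i)$ by $(Z/\gamma)\re z_0$. Equation~\eqref{neutral} therefore gives
\begin{equation}
\re z_0\le-\frac{2\tau_*\gamma^2}{Z}\,Y(1+o(1))+O(\gamma^3),
\label{margin}
\end{equation}
where $Y=k_y^2/\gamma$.

Suppose first that $Y$ stays away from zero. With $X$ as in Eq.~\eqref{X}, Eq.~\eqref{onres} gives $X=-Y(1+o(1))$. Block $+1$ then has mismatch $Y-X\simeq2Y$, so its inverse is $O(1/\gamma)$ and it contributes only $O(\gamma^3)$. Projecting block $-1$ on its slow direction leaves
\begin{equation}
z=z_0(\mathbf k)-U+o(\gamma^2),\qquad U=O(\gamma^2).
\label{single}
\end{equation}
If $Y\to\infty$, Eq.~\eqref{margin} already gives $\re z<0$.

For bounded $Y$ we compute $U$. Choose $\phi_p$ real, so that $\phi_s\phi_i=-iaS$ to leading order, and set $(A_{-1},B_1)=(\phi_s,\phi_i^*)$. Equation~\eqref{onres} gives $iz=C_sk_y^2+o(\gamma)$. Define $\hat w=w/u_p^2$, $e=\hat w+Y$ and $h=HY$, where
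\begin{equation}
H=\frac{C_s+C_i}{2C_i}-\frac{C_s}{C_p}=\frac{1+4r+r^2}{2r(1+r)} .
\end{equation}
The pump block becomes
\begin{align*}
(e+\hat w+h-i)A_0+\hat wB_0&=-2\sqrt{n_p}\,S(1-ia)/L_p,\\
(e+\hat w-h+i)B_0+\hat wA_0&=-2\sqrt{n_p}\,S(1+ia)/L_p .
\end{align*}
Its solution satisfies $\sqrt{n_p}(A_0+B_0)=-R_YS$, with
\begin{equation}
R_Y=\frac{4\hat w(e+a+iah)}{\mathcal D+2ih},\quad \mathcal D=e^2+2\hat we+1-h^2 .
\label{RY}
\end{equation}

Now project block $-1$ on $(\phi_s^*,-\phi_i)$. The dressed kernels give $-i(JZ/\gamma)(z-z_0)$. The remaining Kerr terms give $n_s^2-n_i^2=-bS^2$. The coupling to the pump gives $2S(-b+ia)\sqrt{n_p}(A_0+B_0)$. Their sum vanishes, so
\begin{equation}
U=\frac{\gamma^2\sigma}{wZ}\Big[2R_Y+i\frac ba(2R_Y-1)\Big].
\label{U}
\end{equation}
Appendix~\ref{app:ineq} shows that $\re U\ge0$ for all $Y\ge0$. Equations~\eqref{margin} and~\eqref{single} then give $\re z<0$. At $Y=0$ we have $R_Y=R$, so $U=\gamma^2U_0(1+ic)/Z$ with $U_0=2R\sigma/w>0$.

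\subsection{Long-wavelength modes}

It remains to treat $Y\to0$, and hence $X\to0$. To leading order, $z_0$ solves
\begin{multline*}
(z_0+\gamma C_s+iC_sk_y^2)\,(z_0+\gamma C_i-iC_ik_y^2+ivk_x)\\=\gamma^2C_sC_i .
\end{multline*}
With $V=C_sv/(C_s+C_i)$, this gives
\begin{multline}
z_0=-iVk_x-(\gamma/Z)(X+Y)^2\\
+O(\gamma|X+Y|^3)+o(\gamma^2).
\end{multline}

Both blocks $\pm1$ now have a slow direction. The coupling between them is also $U$, because the phase shift is an exact zero mode at $\mathbf k=0$. Set $P=X/\sqrt\gamma$, $Q=Y/\sqrt\gamma$, $\hat z=Z(z+iVk_x)/\gamma^2$ and $\hat U=U_0(1+ic)$. The determinant of the reduced $2\times2$ problem gives
\begin{equation}
[\hat z+(P+Q)^2+\hat U][\hat z+(P-Q)^2+\hat U^*]=|\hat U|^2 .
\label{NWS}
\end{equation}
Each matrix entry has an error $o(1)$, and the terms $(P\pm Q)^2$ have relative errors $o(1)$. This is the dispersion relation of a Newell-Whitehead-Segel equation~\cite{NW,Segel} with a complex cubic term. There are three possibilities.

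\emph{$(P,Q)$ diverges.} Then at least one of $(P\pm Q)^2$ diverges and the two factors decouple. Every root has $\re\hat z\le-U_0+o(1)$.

\emph{$(P,Q)$ has a non-zero limit.} Put $M=P^2+Q^2$ and $N=2PQ$. The roots are
\begin{equation}
\hat z=-M-U_0\pm\sqrt{U_0^2+N^2+2icU_0N}.
\end{equation}
Both have negative real part if and only if
\begin{equation*}
U_0^2+N^2+\frac{c^2U_0^2N^2}{(M+U_0)^2}<(M+U_0)^2 .
\end{equation*}
Since $|N|\le M$, it suffices that $c^2U_0M<2(M+U_0)^2$. This holds because $c^2<8$.

\emph{$(P,Q)\to0$.} One root tends to $-2U_0$. The other is the Goldstone root, which is simple and vanishes exactly at $\mathbf k=0$. The problem is analytic in $k_x$ and $k_y^2$, and the estimates leading to Eq.~\eqref{NWS} hold for small complex $P$ and $Q$. The Goldstone root therefore converges uniformly on a fixed complex neighbourhood of the origin, together with its Taylor coefficients. Its limit is $-P^2-Q^2+2icPQ$ up to fourth-order terms.

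For real arguments, $\re\hat z$ is even in $P$ by the conjugation symmetry. By definition of $D_y$, the term linear in $Q$ is exactly $-ZD_y\gamma^{-1/2}Q$. On a fixed neighbourhood of the origin we thus have
\begin{equation}
\re\hat z\le-ZD_y\gamma^{-1/2}Q-\tfrac12(P^2+Q^2).
\end{equation}
Here $Q\ge0$, and $D_y>0$ by Eq.~\eqref{Dy} and the hypothesis. So $\re z<0$ unless $\mathbf k=0$, which completes the proof of statement (ii). The term $-P^2$ gives the value of $D_x$ in Eq.~\eqref{xcoef}.

\section{Bounds on the constants}
\label{app:ineq}

For $1/8<r<1/3$ we have $a\le3/10$, $b\ge4/5$, $\hat w=4r/(1+r)^2\le3/4$ and $H\ge11/4$.

\emph{The ratio $c$.} With $y=r+1/r\in(10/3,65/8)$, Eqs.~\eqref{constants} give
\begin{equation}
c=\frac{\sqrt{y^2-4}\,(64+108y-4y^2-y^3)}{32(5y+2)} .
\end{equation}
The cubic is concave and positive at both ends of the interval, so $c>0$. The tangent bounds $y^3\ge75y-250$ and $4y^2\ge33y-69$ show that the cubic is below $400$. Hence $c<5/2<\sqrt8$.

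\emph{The slopes.} Since $1-C_j=C_j/u_j^2$, we have $\ell\ge1/u_s^2$. Thus $\ell_\lambda>0$. Also $1-6a^2-b^2\vartheta=b^2(1-\vartheta)-2a^2$ with $\vartheta<1$. This gives
\begin{equation*}
\ell_D>\ell-\frac aw=\ell-\frac1{u_s^2+u_i^2}>0 .
\end{equation*}

\emph{The sign of $\re U$.} Let $G=e+a$. By Eqs.~\eqref{RY} and~\eqref{U}, $\re U$ has the sign of
\begin{equation}
\Phi=a\mathcal D\,(G-bh)+2h(a^2h+bG).
\end{equation}
This is non-negative unless $\mathcal D$ and $G-bh$ have opposite signs.

If $\mathcal D<0<G-bh$, then $(bH-1)Y<\hat w+a$. So $Y<7/8$ and $h<G/b<5/2$. Since $\mathcal D>-h^2$, we get $\Phi>hG(2b-ah)>0$.

If $G-bh<0<\mathcal D$, then $h<e+1$. So $Y<1$ and $e<7/4$. It follows that $a\mathcal D<a+ae(e+2\hat w)<2G$, and $\Phi>bh(2G-a\mathcal D)>0$.

\end{document}
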